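\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\CP}{\mathbb{C}P}
\newcommand{\sma}{\wedge}
\newcommand{\lar}{\longrightarrow}
\newcommand{\Loc}{\mathrm{Loc}}
\newcommand{\Mod}{\mathrm{Mod}}
\newcommand{\End}{\mathrm{End}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\Fun}{\mathrm{Fun}}

\begin{document}

\title{$E_2$ ring spectra without residue fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $E$ be a Morava $E$-theory of height $n\geq 1$ at a prime $p$. We construct an $A_\infty$ structure on $E\vee\Sigma E$ whose topological Hochschild cohomology $R$ is an even $E_2$ ring spectrum, local and free of rank $p$ over $E$, such that the residue field of $\pi_*R$ is not the homotopy of any $R$-module. In particular $R$ has no $A_\infty$ map to a Morava $K$-theory of positive height, or to a nonzero $K(n)$-local $E_\infty$ ring spectrum. Together with a rational example, this shows that even a weak form of the chromatic Nullstellensatz fails for $E_2$ ring spectra, at every prime and every finite height.

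In the other direction we prove a nilpotence theorem for rational $E_2$ ring spectra, which implies that every nonzero one has a nonzero even module.
\end{abstract}

\maketitle

\section{Introduction}
This paper settles the question of whether a nonzero $K(n)$-local $E_2$ ring spectrum must admit an $A_\infty$ map to a Morava $K$-theory of height $n$. Such a map plays the role of a residue field. The $E_2$ case is a natural one to ask about, because an $E_2$ structure is what makes the category of modules monoidal and algebraic $K$-theory a ring. It is also the structure carried by topological Hochschild cohomology.

Two general theorems produce residue fields. The first assumes regularity. Angeltveit \cite{An} showed that a quotient of an even $E_\infty$ ring spectrum by a regular sequence has an $A_\infty$ structure, and Hahn and Wilson \cite{HW} extended this to even $E_2$ ring spectra and arbitrary sequences. Thus an even periodic $E_2$ ring spectrum whose $\pi_0$ is a regular local ring has a residue field. The second assumes commutativity. After work of Mathew \cite{Ma} in the rational case, Burklund, Schlank and Yuan \cite{BSY} proved the chromatic Nullstellensatz: every nonzero $T(n)$-local $E_\infty$ ring spectrum maps to a Morava $E$-theory of height $n$, and hence to a Morava $K$-theory. This is the basis of their proof of redshift.

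We show that one cannot drop both assumptions. Let $E$ be a Morava $E$-theory of positive height. We find an $A_\infty$ structure on $A=E\vee\Sigma E$ for which the $E_2$ $E$-algebra $R=THH_E(A)$ has
\begin{equation}
\pi_*R\cong E_*[q]/(q^{p-1}(q-a)),\qquad |q|=0,\quad a\in pE_0,
\end{equation}
and has the following property (Theorem \ref{thm:main}):
\begin{quote}
\emph{Every $R$-module whose homotopy is concentrated in even degrees and annihilated by $p$ and $q$ is zero.}
\end{quote}
So the residue field of $\pi_*R$ cannot be realized even as a module. It follows that $R$ has no $A_\infty$ map to any Morava $K$-theory of positive height, whatever its coefficient field and multiplication, and none to a nonzero $T(n)$-local $E_\infty$ ring spectrum with $n\geq1$ (Corollary \ref{cor:main}). Yet $R$ is even and finite free over $E$, its coefficient ring is a hypersurface, and $q\mapsto0$ defines a map of homotopy ring spectra $R\to E$.

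There is also an example at height zero. It is an even $E_2$ algebra of rank $12$ over $\Q[u^{\pm1}]$ with no $A_\infty$ map to a nonzero rational $E_\infty$ ring spectrum (Theorem \ref{thm:rational}). In both examples the obstruction comes from nilpotent classes of even degree. Rationally we prove that odd classes are harmless: every nonzero rational $E_2$ ring spectrum has a nonzero even module (Corollary \ref{cor:even}).

The closest earlier result we know of is due to Riedel \cite{Ri}. For odd $p$ he constructs nonzero $E_\infty$ $\F_p$-algebras with no $E_2$ map to a nonzero ring spectrum with reduced homotopy. Those examples are $K(n)$-acyclic for all finite $n$, and the obstruction is a power operation. Ours have finite height, and the obstruction applies to $A_\infty$ maps and to modules.

The idea comes from Dyckerhoff's work on matrix factorizations \cite{Dy}. In algebra, an $A_\infty$ structure on an exterior algebra corresponds to a power series $W(x)$, and bimodules correspond to matrix factorizations of $W(x+y)-W(x)$. A residue field for the Hochschild cohomology leads to a solution $x=\phi(y)$ of
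\begin{equation}\label{eq:idea}
W(\phi(y)+y)=W(\phi(y)),\qquad \phi(0)=0.
\end{equation}
If $W=x^p+\ldots$ in characteristic $p$, the difference between the two sides is $y^p+\ldots$ for every $\phi$. We carry out this leading order argument in spectra.

We do not decide whether redshift holds for all $E_2$ ring spectra. Our examples show that it cannot be proved by mapping to a commutative ring spectrum or a field, but see Remark \ref{rem:redshift}. We also make no claim about $E_m$ ring spectra for $3\leq m<\infty$.

\subsection*{Organization}
In section \ref{sec:THH} we calculate topological Hochschild cohomology of a twisted group algebra of the circle, and define $R$. In section \ref{sec:obs} we find an obstruction to the existence of certain twisted local systems on $\CP^\infty\times\CP^\infty$, and in section \ref{sec:main} we deduce the main theorem. The last two sections are independent of the earlier ones and of each other. Section \ref{sec:rational} contains the rational example and section \ref{sec:even} contains the nilpotence theorem.

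\subsection*{Notation}
We work with $\infty$-categories as in \cite{HA}, and $A_\infty$ means $E_1$. A spectrum is even if its odd homotopy groups vanish. As in \cite{An}, $THH_E(A)$ denotes topological Hochschild \emph{cohomology}. It is the endomorphism ring of the identity in the monoidal category of $E$-linear colimit preserving endofunctors of $\Mod_A$, and is therefore an $E_2$ $E$-algebra. Left and right modules over an $E_2$ ring spectrum are equivalent, and we use whichever is convenient.

In sections \ref{sec:THH}--\ref{sec:main}, $E$ is any $E_\infty$ ring spectrum with $E_*=E_0[u^{\pm1}]$, $|u|=2$, such that $E_0$ is nonzero and $p$-adically complete. Every Morava $E$-theory of positive height is an example. We fix a power $d>1$ of $p$, and the reader may take $d=p$.

We write $X=\CP^\infty$, regarded as an abelian group, and $T=\Omega X\simeq S^1$. We let $B=X\times X$, so that $H^*(X;\Z)=\Z[x]$ and $H^*(B;\Z)=\Z[x,y]$. The $2i$-skeleta are denoted $X_i$ and $B_i$. Finally, we choose $q\in\tilde E^0(X)$ restricting to $u$ on $X_1=S^2$, so that $E^0(X)=E_0[[q]]$.

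\section{$THH$ of twisted circle algebras}\label{sec:THH}
The use of Thom spectra over tori to construct $A_\infty$ structures on quotients appears in \cite{Ba} and \cite{HL}, and topological Hochschild homology of a Thom spectrum is described in terms of the free loop space in \cite{BCS}. We need a version of this for bimodules. A reference for the formalism is \cite[\S7.1]{CCRY}.

A \emph{twist} on a space $Y$ is a map $\omega:Y\to B^2GL_1E$. Homotopy classes of twists form the group $G^2(Y)$, where $G=gl_1E$ is the spectrum of units. Since $BGL_1E$ acts on $\Mod_E$ by tensoring, $\omega$ defines a local system of $E$-linear presentable categories $\omega(a)\simeq\Mod_E$, for $a\in Y$. We write $\Loc(Y,\omega)$ for its limit, and use the following standard facts.
\begin{enumerate}
\item A nullhomotopy of $\omega$ identifies $\Loc(Y,\omega)$ with $\Loc(Y)=\Fun(Y,\Mod_E)$. Two nullhomotopies differ by a map $Y\to BGL_1E$, and the two identifications differ by tensoring with the corresponding local system of rank one.
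\item Pullback $h^*$ along a map $h$ has a left adjoint $h_!$. It is given by colimits over the homotopy fibers of $h$, so it commutes with base change.
\item The functors $(i_a)_!$, for the points $i_a:*\to Y$, exhibit $\Loc(Y,\omega)$ as the colimit of the $\omega(a)$ in $E$-linear presentable categories.
\end{enumerate}

Let $\omega$ be a based twist on $X$, and let $i:*\to X$ be the basepoint. The functor $i^*$ is conservative and preserves colimits, so $i_!E$ is a compact generator. Hence
\begin{equation}
\Loc(X,\omega)\simeq\Mod_{A_\omega},\qquad A_\omega=\End(i_!E).
\end{equation}
As an $E$-module $A_\omega=i^*i_!E$ is the Thom spectrum of $\Omega\omega:T\to BGL_1E$. If $\omega$ is null on $X_1$, then $A_\omega\simeq E\vee\Sigma E$.

Let $\mu,pr:B\to X$ be the addition and the first projection, and define a twist on $B$ by
\begin{equation}
\tau=\mu^*\omega-pr^*\omega.
\end{equation}
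It is canonically trivial along the inclusion $j:X=X\times *\to B$. Writing $E_X$ for the constant local system, we get an object $D=j_!E_X$ of $\Loc(B,\tau)$.

\begin{lemma}\label{lem:center}
There is an equivalence of $A_\infty$ $E$-algebras $THH_E(A_\omega)\simeq\End(D)$.
\end{lemma}

\begin{proof}
Write the source of an endofunctor of $\Loc(X,\omega)$ as a colimit and the target as a limit. This identifies the category of $E$-linear colimit preserving endofunctors with
\[
\lim_{(a,b)\in X\times X}\Fun_E(\omega(a),\omega(b))=\Loc(X\times X,pr_2^*\omega-pr_1^*\omega).
\]
The component of the identity at $(a,b)$ is $i_b^*(i_a)_!$, the colimit of the transport functors over the space of paths from $a$ to $b$. Thus the identity corresponds to $\Delta_!E_X$, where $\Delta$ is the diagonal. The equivalence $(a,b)\mapsto(a,a+b)$ carries $j$ to $\Delta$ and pulls this twist back to $\tau$.
\end{proof}

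The restriction of $\tau$ to $X\times S^2$, with its trivialization on $X\times *$, defines an element
\begin{equation}
g(\omega)\in\tilde G^2(X_+\sma S^2)=G^0(X)=E_0[[q]]^\times.
\end{equation}
By construction $g(\omega+\omega')=g(\omega)g(\omega')$.

\begin{proposition}\label{prop:THH}
If $g(\omega)-1$ is a nonzero divisor in $E_0[[q]]$, then $j_!$ induces an isomorphism of rings
\[
E_*[[q]]/(g(\omega)-1)\cong\pi_*THH_E(A_\omega).
\]
\end{proposition}

\begin{proof}
The ring map $j_!:\End(E_X)\to\End(D)$ is obtained by taking sections of the unit $E_X\to j^*j_!E_X$. The homotopy pullback $X\times_BX$ is $X\times T$, and both maps to $X$ are the projection $\pi$. The homotopy between the two maps to $B$ is given by $X\times\Sigma T=X\times S^2\subset B$.

By base change $j^*j_!E_X\simeq\pi_!\mathcal L$, where $\mathcal L$ is the local system of rank one that compares the two trivializations of $\tau$ on $X\times T$. It is trivial on $X\times *$, and its monodromy around $T$ is $g(\omega)^{\pm1}$. The cell structure on $T$ now gives a cofiber sequence
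\[
E_X\xrightarrow{\,g(\omega)^{\pm1}-1\,}E_X\lar j^*j_!E_X
\]
in which the second map is the unit. The result follows by taking sections.
\end{proof}

\begin{definition}
Let $k\geq2$ and $c\in E_0$. A based twist on $X$ has \emph{leading term} $cx^k$ if it factors through a map on $X/X_{k-1}$ whose restriction to the bottom cell is $cu^{k-1}\in\pi_{2k-2}E=\pi_{2k}B^2GL_1E$.
\end{definition}

Every leading term occurs, because $X/X_{k-1}$ has only even cells and $B^2GL_1E$ has no odd homotopy.

\begin{lemma}\label{lem:leading}
Suppose $\omega$ has leading term $cx^k$.
\begin{enumerate}
\item There is a nullhomotopy of $\tau$ on $B_{k-1}$ for which the obstruction to extending it over $B_k$ is $cu^{k-1}((x+y)^k-x^k)\in H^{2k}(B;\pi_{2k-2}E)$.
\item We have $g(\omega)\equiv1+kcq^{k-1}$ modulo $q^k$.
\end{enumerate}
\end{lemma}

\begin{proof}
The class $\tau$ is pulled back along the stable map $\mu-pr:\Sigma^\infty B\to\Sigma^\infty X/X_{k-1}$. By cellular approximation, the restriction of this map to $B_k$ factors through a stable map $B_k/B_{k-1}\to S^{2k}$. Its degrees on the cells are the coefficients of $(x+y)^k-x^k$. This proves (1).

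Now restrict to the stable summand $(X_{k-1})_+\sma S^2$ of $X_{k-1}\times S^2\subset B_k$. Its top cell is dual to $x^{k-1}y$, which has coefficient $k$. So the restriction of $g(\omega)$ to $X_{k-1}$ is the composite $X_{k-1}\to S^{2k-2}\to GL_1E$ given by $kcu^{k-1}$, which proves (2).
\end{proof}

\begin{corollary}\label{cor:omega}
There is a twist $\omega$ with leading term $x^d$ such that
\[
\pi_*THH_E(A_\omega)\cong E_*[q]/(q^{d-1}(q-a))
\]
for some $a\in pE_0$.
\end{corollary}

\begin{proof}
Choose $\omega_1$ with leading term $x^d$, and let $b$ be the coefficient of $q^d$ in $g(\omega_1)$. Since $d+1$ is a unit, we can choose $\omega_2$ with leading term $\frac{1-b}{d+1}x^{d+1}$. Then $\omega=\omega_1+\omega_2$ has leading term $x^d$, and Lemma \ref{lem:leading} gives
\[
g(\omega)-1=q^{d-1}(d+q+O(q^2)).
\]
By Weierstrass preparation the second factor is a unit times $q-a$, with $a\in pE_0$. Thus $g(\omega)-1$ is a unit times a monic polynomial congruent to $q^d$ modulo $p$. By Weierstrass division it is a nonzero divisor, with quotient ring as stated. Now apply Proposition \ref{prop:THH}.
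\end{proof}

\section{Obstruction theory for twisted local systems}\label{sec:obs}
Let $N$ be a local system of spectra on $B_i$, $i\geq1$, with stalk $N_0$ at the basepoint. We write $\Gamma$ for the spectrum of sections, or of relative sections. Since $B_i$ is simply connected,
\begin{equation}
\pi_n\Gamma(B_i,B_{i-1};N)=H^{2i}(B;\pi_{n+2i}N_0).
\end{equation}
We regard an element of this group as a homogeneous polynomial $P$ of degree $i$ in $x$ and $y$, with coefficients in $\pi_{n+2i}N_0$. For a cell $e$ we write $P(e)$ for the coefficient of the monomial dual to $e$.

The boundary map of the pair $(B_1,*)$ has the form $z\mapsto x\theta_x(z)+y\theta_y(z)$. This defines natural operations $\theta_x,\theta_y:\Sigma N_0\to N_0$. Up to sign they are the actions of the two generators of $\pi_1\Omega B_1$. We set
\begin{equation}
L=x\theta_x+y\theta_y.
\end{equation}
The next lemma identifies the first differential in the skeletal spectral sequence. The point is that $N$ is not required to extend over the next skeleton.

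\begin{lemma}\label{lem:d2}
Let $N$ be a local system of $E$-modules on $B_i$, $i\geq1$, and let $\varphi:S^{2i+1}\to B_i$ be the based attaching map of a $(2i+2)$-cell $e$ of $B$. Then
\[
\varphi^*:\pi_n\Gamma(B_i,B_{i-1};N)\lar\pi_n\Gamma(S^{2i+1},*;\varphi^*N)=\pi_{n+2i+1}N_0
\]
sends $P$ to $\pm(LP)(e)$.
\end{lemma}

\begin{proof}
Local systems of spectra on $B_i$ are modules over $\Lambda=\Sigma^\infty_+\Omega B_i$. The source of $\varphi^*$ is corepresented by a sum of copies of $\Sigma^{2i}\Lambda$, one for each $2i$-cell $e'$, and the target by $\Sigma^{2i+1}\Lambda$. Hence $\varphi^*P=\sum\lambda_{e'}P(e')$ for elements
\[
\lambda_{e'}\in\pi_1\Lambda=\Z\{\theta_x,\theta_y\}\oplus\Z/2\{\eta\}
\]
that do not depend on $N$. Since $\eta$ acts trivially on $E$-modules, it suffices to find the coefficients of $\theta_x$ and $\theta_y$.

For this we can use the fiberwise integral homology of the path fibration of $B$. Its stalk is $H\Z\sma(T\times T)_+$, in which $\theta_x(1)$ and $\theta_y(1)$ are linearly independent. This local system is defined on all of $B$, so $\varphi^*P$ is the value on $e$ of the first differential of $P$ in the skeletal spectral sequence. That differential is $H^*(B;\Z)$-linear and is given by $L$ in filtration zero. Therefore it is multiplication by $L$.
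\end{proof}

Now suppose $\omega$ has leading term $x^d$, and trivialize $\tau$ on $B_{d-1}$ as in Lemma \ref{lem:leading}. An object $N\in\Loc(B,\tau)$ then restricts to a local system of $E$-modules on $B_{d-1}$, so $\theta_x$ and $\theta_y$ act on $N_0$. They do not depend on the trivialization, because $\pi_2BGL_1E=0$.

\begin{proposition}\label{prop:key}
Suppose $\omega$ has leading term $x^d$, and let $N\in\Loc(B,\tau)$. If $p$ annihilates $\pi_*N_0$ and $\theta_x:\pi_nN_0\to\pi_{n+1}N_0$ is bijective for some $n$, then $N_0\simeq0$.
\end{proposition}

\begin{proof}
After suspending $N$ and using periodicity, we may assume that $\theta_x$ is bijective on every even homotopy group. Looking at the term with the highest power of $x$ gives the following.
\begin{quote}
$(*)$ If $P$ is a nonzero homogeneous polynomial with coefficients in an even homotopy group of $N_0$, then $LP$ has a nonzero term divisible by $x$.
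\end{quote}

Let $z\in\pi_1N_0$. Suppose that $1\leq i\leq d-1$ and that $z$ has been extended to $s\in\pi_1\Gamma(B_{i-1};N)$. The obstruction to extending $s$ over $B_i$ is its boundary
\[
P=\delta s\in\pi_0\Gamma(B_i,B_{i-1};N)=H^{2i}(B;\pi_{2i}N_0).
\]
We claim that
\begin{equation}\label{eq:LP}
LP=\begin{cases}0&\text{if }i<d-1,\\ \pm\,y^du^{d-1}z&\text{if }i=d-1.\end{cases}
\end{equation}

Let $\varphi$ be the attaching map of a $(2i+2)$-cell $e$. By Lemma \ref{lem:d2} and naturality of the boundary map, $\pm(LP)(e)=\varphi^*\delta s$ is the image of $z$ under the boundary map
\begin{equation}\label{eq:boundary}
\pi_1N_0\lar\pi_0\Gamma(S^{2i+1},*;\varphi^*N)=\pi_{2i+1}N_0.
\end{equation}
The twist $\varphi^*\tau$ has two nullhomotopies. One is pulled back from $B_{d-1}$, and it is the one used in (\ref{eq:boundary}). The other comes from the contractibility of the cell $e$. With respect to the second one $\varphi^*N$ is constant, because $N$ is defined over $e$. The two differ by the obstruction class
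\[
o(e)\in\pi_{2i+1}BGL_1E=\pi_{2i}E.
\]
So with respect to the first nullhomotopy, $\varphi^*N$ is $N_0$ tensored with the local system of rank one classified by $\pm o(e)$. It follows that (\ref{eq:boundary}) is multiplication by $\pm o(e)$.

If $i<d-1$ then $e\subset B_{d-1}$ and $o(e)=0$. If $i=d-1$, then $o=u^{d-1}((x+y)^d-x^d)$ by Lemma \ref{lem:leading}. Since $d$ is a power of $p$, this is congruent to $u^{d-1}y^d$ modulo $p$. As $pz=0$, we obtain (\ref{eq:LP}).

For $i<d-1$, equation (\ref{eq:LP}) and $(*)$ show that $P=0$. By induction $z$ extends over $B_{d-2}$. For $i=d-1$, the right side of (\ref{eq:LP}) has no term divisible by $x$. So again $P=0$, and then $z=0$. Hence $\pi_1N_0=0$, and $\pi_0N_0=0$ because $\theta_x$ is bijective.
\end{proof}

\section{Residue fields for $THH(A)$}\label{sec:main}
\begin{theorem}\label{thm:main}
Let $E$ be an $E_\infty$ ring spectrum with $E_*=E_0[u^{\pm1}]$, $|u|=2$, where $E_0$ is nonzero and $p$-adically complete. Let $d>1$ be a power of $p$. There is an $A_\infty$ $E$-algebra structure on $A=E\vee\Sigma E$ such that the $E_2$ $E$-algebra $R=THH_E(A)$ has the following properties.
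\begin{enumerate}
\item $\pi_*R\cong E_*[q]/(q^{d-1}(q-a))$, with $|q|=0$ and $a\in pE_0$. In particular $R$ is even and free of rank $d$ over $E$.
\item If $M$ is an even $R$-module and $\pi_*M$ is annihilated by $p$ and $q$, then $M\simeq0$.
\end{enumerate}
\end{theorem}

\begin{proof}
Take $A=A_\omega$ with $\omega$ as in Corollary \ref{cor:omega}. Then (1) holds, and $R=\End(D)$ by Lemma \ref{lem:center}.

We first describe the stalk $D_0$ as a left $R$-module. In the untwisted category $\Loc(X)$, the object $i_!E$ is the fiberwise $E$-homology of the universal circle bundle. The Thom isomorphism gives the Gysin cofiber sequence
\[
\Sigma E_X\overset{t}{\lar}i_!E\overset{\epsilon}{\lar}E_X\xrightarrow{\,u^{-1}q\,}\Sigma^2E_X.
\]
On stalks $t$ is the inclusion of the reduced part of $E\sma T_+$. Hence $t\epsilon\in\pi_1\End(i_!E)=E_1(T)$ is a unit multiple of the fundamental class. The object $i_!E$ corepresents the stalk, and the fundamental class acts on the stalk by $\pm\theta_x$. Applying $j_!$ and then $\Hom(-,D)$, we get a cofiber sequence of left $R$-modules
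\begin{equation}\label{eq:gysin}
\Sigma^{-2}R\xrightarrow{\,u^{-1}q\,}R\overset{\epsilon^*}{\lar}D_0\overset{t^*}{\lar}\Sigma^{-1}R
\end{equation}
in which $\epsilon^*t^*$ is a unit multiple of $\theta_x$.

Now let $M$ be a right $R$-module as in (2), and put
\[
N=M\sma_RD\in\Loc(B,\tau).
\]
The stalk functor preserves colimits and $\theta_x$ is natural. So $N_0=M\sma_RD_0$, with $\theta_x$ acting on the second factor. Since $q$ acts trivially on $\pi_*M$, smashing (\ref{eq:gysin}) with $M$ gives short exact sequences
\[
0\lar\pi_nM\overset{\epsilon^*}{\lar}\pi_nN_0\overset{t^*}{\lar}\pi_{n+1}M\lar0.
\]
Because $M$ is even, $\epsilon^*$ is bijective for $n$ even and $t^*$ is bijective for $n$ odd. Therefore $p$ annihilates $\pi_*N_0$, and $\theta_x:\pi_{-1}N_0\to\pi_0N_0$ is bijective. Proposition \ref{prop:key} gives $N_0\simeq0$, and hence $M\simeq0$.
\end{proof}

\subsection*{The Morava $K$-theories}
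Suppose $E$ is a Morava $E$-theory of height $n\geq1$ with maximal ideal $I$. Then $R$ is nonzero and $K(n)$-local, and $\pi_0R$ is a complete noetherian local ring with maximal ideal $(I,q)$. By Theorem \ref{thm:main}, no $R$-module has homotopy $\pi_*R/(I,q)$. Thus $R$ has no residue field even in the weak sense of Baker and Richter \cite[\S4]{BR}, which requires no multiplication.

We will use the chromatic Nullstellensatz in the following form \cite[Theorem D]{BSY}. For $0\leq n<\infty$, a nonzero $T(n)$-local $E_\infty$ ring spectrum has an $E_\infty$ map to the height $n$ Morava $E$-theory of some algebraically closed field $k$. For $n=0$ this means $k[u^{\pm1}]$ with $k$ of characteristic zero.

\begin{corollary}\label{cor:main}
Let $R$ be as in Theorem \ref{thm:main}, and let $R\to C$ be a map of $A_\infty$ ring spectra.
\begin{enumerate}
\item If $C$ is nonzero and even, and $p=0$ in $\pi_0C$, then $q$ maps to a nonzero nilpotent element. In particular $C$ is not a Morava $K$-theory of positive height at $p$, for any coefficient field and any $A_\infty$ structure.
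\item If $C$ is an $E_\infty$ ring spectrum, then $L_{T(n)}C\simeq0$ for all $n\geq1$.
\end{enumerate}
\end{corollary}

\begin{proof}
The image of $q$ is nilpotent because $q^d\equiv0$ modulo $p$. If it were zero, the $R$-module $C$ would contradict Theorem \ref{thm:main}. This proves (1).

If $L_{T(n)}C\not\simeq0$ in (2), then $C$ maps to a Morava $E$-theory of height $n$. By \cite{An} the quotient of this by its maximal ideal is an $A_\infty$ algebra over it. The composite map from $R$ contradicts (1).
\end{proof}

It follows that any nonzero $K(n)$-local $E_2$ ring spectrum $C$, $n\geq1$, has an $E_2$ map to a nonzero one with no $A_\infty$ map to a Morava $K$-theory of height $n$. One can take $L_{K(n)}(C\sma R)$ with $E$ of height $n$, which is nonzero by the K\"unneth isomorphism.

\begin{remark}\label{rem:redshift}
If $E$ is a Morava $E$-theory of height $n$, then $L_{T(n+1)}K(R)\not\simeq0$, so $R$ is not a counterexample to redshift. Indeed, extension followed by restriction of scalars $K(E)\to K(R)\to K(E)$ is multiplication by $d$. The $E_\infty$ ring spectrum $L_{T(n+1)}K(E)$ is nonzero \cite{BSY}, and $p$ is not nilpotent in a nonzero $T(n+1)$-local $E_\infty$ ring spectrum \cite{MNN}.
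\end{remark}

\section{$THH$ over the rational numbers}\label{sec:rational}
Over an algebraically closed field of characteristic zero, equation (\ref{eq:idea}) can be solved for every singularity in one variable. We therefore use two variables, and take
\begin{equation}
W=x_1^3+x_2^7+x_1x_2^5.
\end{equation}
This has an isolated critical point at the origin, with Milnor number $12$. Throughout the section $k$ is a field of characteristic zero, $x=(x_1,x_2)$ and $y=(y_1,y_2)$.

\begin{lemma}\label{lem:W}
There is no pair $\phi=(\phi_1,\phi_2)$ of power series in $k[[y]]$ without constant term such that $W(\phi(y)+y)=W(\phi(y))$.
\end{lemma}

\begin{proof}
We may assume that $k$ is algebraically closed. Suppose $\phi$ exists and put $\psi=\phi+y$. Let $\ell$ and $\ell'$ be the linear parts of $\phi_1$ and $\psi_1$. Then $\ell'-\ell=y_1$, and comparing cubic terms gives $(\ell')^3=\ell^3$. So $\ell$ and $\ell'$ are nonzero multiples of $y_1$, and their ratio is a primitive cube root of unity. At least one of $\phi_2$ and $\psi_2$ has a nonzero coefficient of $y_2$, so at least one of $\phi$ and $\psi$ is invertible. Composing the other with its inverse gives a substitution $\chi$ with $W\circ\chi=W$, such that $\chi_1$ has linear part $\zeta x_1$ for a primitive cube root of unity $\zeta$.

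Give $x_1$ weight $7$ and $x_2$ weight $3$, and write
\[
\chi_1=\zeta x_1+\alpha x_2^2+(\text{weight}\geq9),\qquad\chi_2=\beta x_2+(\text{weight}\geq6).
\]
The part of $W\circ\chi$ of weight $18$ is $\alpha^3x_2^6$, so $\alpha=0$. Then
\[
W\circ\chi=x_1^3+\beta^7x_2^7+\zeta\beta^5x_1x_2^5+(\text{weight}\geq23).
\]
Hence $\beta^7=1$ and $\zeta\beta^5=1$. The second equation gives $\beta^{15}=1$, so $\beta=1$ and $\zeta=1$, a contradiction.
\end{proof}

We regard $\Z/2$-graded complexes over $k$ as modules over $k[u^{\pm1}]$. Let $A_k$ be the endomorphism algebra of the stabilized residue field in the category of matrix factorizations of $W$ at the origin, so that $A_k\simeq k\otimes_\Q A_\Q$. Put
\[
Q=k[[x,y]],\qquad F=W(x+y)-W(x).
\]
We use the following results of Dyckerhoff \cite[\S\S4--7]{Dy}.
\begin{enumerate}
\item $A_k$ is smooth and proper over $k[u^{\pm1}]$. Its Hochschild cohomology is the Jacobian ring of $W$ at the origin, in even degree.
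\item Perfect $A_k$-bimodules are equivalent to matrix factorizations of $F$ over $Q$ of finite rank. The diagonal bimodule corresponds to the stabilization $\Delta$ of $Q/(y)$. Up to a shift, the free bimodule corresponds to the stabilization $P$ of $k$.
\end{enumerate}
Both $\Delta$ and $P$ are Koszul factorizations. So for a matrix factorization $N$ we have, up to shifts, $\Hom(\Delta,N)\simeq N/(y)N$ and $\Hom(P,N)\simeq N\otimes_Qk$.

\begin{theorem}\label{thm:rational}
The $E_2$ algebra $R=THH_{\Q[u^{\pm1}]}(A_\Q)$ is even, and $\pi_0R$ is a local ring of dimension $12$ over $\Q$ with residue field $\Q$. There is no field $k\supset\Q$ for which $k\otimes_\Q R$ has a module whose homotopy has rank one over $k[u^{\pm1}]$. Consequently $R$ has no $A_\infty$ map to a nonzero $E_\infty$ ring spectrum.
\end{theorem}

\begin{proof}
The first statement follows from (1). By smoothness $R_k=k\otimes_\Q R$ is the Hochschild cohomology of $A_k$, that is, $R_k=\End(\Delta)$.

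Suppose $M$ is a right $R_k$-module of rank one over $k[u^{\pm1}]$, and form the bimodule $N=M\otimes_{R_k}\Delta$. Since $\Delta$ is compact, $\Hom(\Delta,N)\simeq M$. The Koszul resolution of $k$ over $Q/(y)$ shows that $P$ is an iterated extension of four shifts of $\Delta$. So $\Hom(P,N)$, the underlying complex of $N$, has homology of total dimension at most $4$. The enveloping algebra of $A_k$ is smooth, and a finite dimensional module over a smooth algebra is perfect. Thus $N$ is a matrix factorization
\[
N^0\overset{d_0}{\lar}N^1\overset{d_1}{\lar}N^0.
\]
After removing contractible summands, we may assume that $d_0$ and $d_1$ are $r\times r$ matrices with entries in the maximal ideal of $Q$. Then $N\otimes_Qk$ has zero differential, so $1\leq r\leq2$.

Let bars denote reduction modulo $y$. Then $\bar N$ is a periodic complex over $S=k[[x]]$ whose homology has length one. After a shift, its homology is $k$ at $\bar N^1$ and zero at $\bar N^0$. The ranks of $\bar d_0$ and $\bar d_1$ add up to $r$. We cannot have $\bar d_0=0$, since $\bar d_1$ is not surjective. We cannot have $\bar d_1=0$, since the cokernel of the square matrix $\bar d_0$ has support of positive dimension. So $r=2$ and both maps have rank one.

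The kernel of $\bar d_1$ is reflexive of rank one, hence free on some vector $v$. Write $\bar d_0=v\cdot(w_1,w_2)$ with $w_i\in S$. The homology at $\bar N^1$ is $S/(w_1,w_2)$, so $w_1$ and $w_2$ generate the maximal ideal of $S$. By exactness at $\bar N^0$, the quotient $\bar N^1/Sv$ is isomorphic to $\ker\bar d_0$, which is free on $(w_2,-w_1)$. So $v$ is the first vector in a basis of $\bar N^1$.

Lift this basis to $N^1$. The first row $(a_1,a_2)$ of $d_0$ then reduces to $(w_1,w_2)$, and the equation $d_0d_1=F$ shows that $F\in(a_1,a_2)$. By the implicit function theorem the equations $a_1=a_2=0$ have a solution $x=\phi(y)$ with $\phi(0)=0$. Then $F(\phi(y),y)=0$, which contradicts Lemma \ref{lem:W}.

Finally, a nonzero $E_\infty$ ring spectrum that receives a map from $R$ is rational, so by the Nullstellensatz it maps to some even periodic field $K$ with $\pi_0K=k$, which is a $k$-algebra. Then $K$ is a $k\otimes_\Q R$-module of rank one, which we have excluded.
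\end{proof}

\begin{remark}
The $E_2$ operad is rationally formal, so $R$ has a model that is a Gerstenhaber algebra, and in particular a commutative algebra. This does not contradict Theorem \ref{thm:rational}, because the map $E_1\to E_2$ is not formal, as Turchin and Willwacher proved \cite{TW}. The theorem shows that this discrepancy can rule out every map to a commutative algebra.
\end{remark}

\section{Even modules over rational $E_2$ ring spectra}\label{sec:even}
We end with a positive result, which needs no evenness or finiteness assumption. The proof is a vanishing argument in a universal example, in the style of \cite{GKRW}. We write $Y^{(N)}$ for the $N$-fold smash power of a module $Y$.

\begin{theorem}\label{thm:nilpotence}
Let $R$ be a rational $E_2$ ring spectrum. Let $R=J_0\to J_1\to\ldots\to J_c$, $c\geq1$, be maps of $R$-modules with $J_i/J_{i-1}\simeq\Sigma^{2n_i}R$, and let $f:Y\to R$ be the fiber of $J_0\to J_c$. Then $f^{(N)}:Y^{(N)}\to R$ is null for some $N$ that depends only on $c$.
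\end{theorem}

\begin{proof}
We work with $\Z^c$-graded rational spectra. Let $\lambda_i\in\Z^c$ be the sum of the first $i$ basis vectors, with $\lambda_0=0$. Let $\nu:\Z^c\to2\Z$ be the homomorphism with $\nu(\lambda_i)=2n_i$. The \emph{weight} $|\lambda|$ is the sum of the coordinates of $\lambda$.

\emph{The universal example.} We construct a graded $E_2$ algebra $U$, a map from its underlying $E_2$ algebra to $R$, and graded $U$-modules $U=\tilde J_0\to\ldots\to\tilde J_c$ whose base change to $R$ is the given sequence. The module $\tilde J_i/\tilde J_{i-1}$ will be free on a generator of grading $\lambda_i$ and degree $\nu(\lambda_i)$.

Start with $U=\Q$. Suppose $\tilde J_{i-1}$ has been constructed, and let $\alpha\in\pi_{2n_i-1}J_{i-1}$ be the attaching map for $J_i$. By downward induction on $j$, enlarging $U$ at each step, we find classes $\alpha_j\in\pi_{2n_i-1}(\tilde J_{i-1}/\tilde J_j)$ of grading $\lambda_i$ that map to the image of $\alpha$. Here $-1\leq j\leq i-1$, $\tilde J_{-1}=0$ and $\alpha_{i-1}=0$.

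The obstruction to lifting $\alpha_j$ to $\tilde J_{i-1}/\tilde J_{j-1}$ is a class $\beta\in\pi_*U$ of grading $\lambda_i-\lambda_j$ and degree $\nu(\lambda_i-\lambda_j)-2$, and lifts correspond to nullhomotopies of $\beta$. The image of $\alpha$ in $J_{i-1}/J_{j-1}$ gives a nullhomotopy of the image of $\beta$ in $R$. Attach an $E_2$ cell to $U$ along $\beta$, and use this nullhomotopy to extend the map to $R$. After base change to the new algebra, the tautological nullhomotopy of $\beta$ defines $\alpha_{j-1}$. Finally let $\tilde J_i$ be the cofiber of $\alpha_{-1}$.

In the end $U$ has $r=c(c+1)/2$ cells. Each has a grading $\lambda$ of positive weight, and has degree $\nu(\lambda)-1$.

\emph{The vanishing range.} An algebra obtained by attaching an $E_2$ cell has an exhaustive increasing filtration, bounded below, whose associated graded is obtained by attaching the same cell trivially \cite[\S6.2]{GKRW}. Apply this to one cell at a time, starting with the last. It shows that $\pi_*U$ vanishes in every degree and grading in which the homotopy of the free $E_2$ algebra on the $r$ cells vanishes.

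By Cohen's calculation \cite{CLM}, the latter is the free graded commutative algebra on the desuspension of the free graded Lie algebra $\mathfrak l$ on the suspended generators. The part of $\mathfrak l$ of grading $\lambda$ lies in the even degree $\nu(\lambda)$. So we get an exterior algebra on a homogeneous basis of $\mathfrak l$, where a basis element of grading $\lambda$ has degree $\nu(\lambda)-1$. Therefore $\pi_{\nu(\lambda)-N}U$ vanishes in grading $\lambda$, unless $\lambda$ is the sum of the gradings of $N$ distinct basis elements.

Let $m$ be the dimension of the span of the brackets of length at most $2c$ in the free Lie algebra on $r$ generators, and put $N=2m+1$. At most $m$ basis elements have weight at most $2c$. So any $N$ distinct ones have total weight greater than $2c(N-m)>cN$. Thus
\begin{equation}\label{eq:vanishing}
\pi_{\nu(\lambda)-N}U=0\quad\text{in every grading $\lambda$ with }|\lambda|\leq cN.
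\end{equation}

\emph{Conclusion.} The fiber $\tilde Y$ of $\tilde J_0\to\tilde J_c$ has one cell of grading $\lambda_i$ and degree $\nu(\lambda_i)-1$ for each $1\leq i\leq c$. So each cell of the finite complex $\tilde Y^{(N)}$ has a grading $\lambda$ with $|\lambda|\leq cN$, and has degree $\nu(\lambda)-N$. By (\ref{eq:vanishing}) every graded map $\tilde Y^{(N)}\to U$ is null. Base change to $R$ is monoidal, so $f^{(N)}$ is null.
\end{proof}

The module in the next corollary is an even envelope in the sense of Pstr\k{a}gowski \cite{Ps}. The content is that it does not vanish.

\begin{corollary}\label{cor:even}
Let $R$ be a rational $E_2$ ring spectrum. There is an even $R$-module $M$ and a map $R\to M$ such that every homogeneous element in the kernel of $\pi_*R\to\pi_*M$ is nilpotent. If $R$ is nonzero then so is $M$, and $R$ has an $A_\infty$ map to a nonzero even ring spectrum.
\end{corollary}

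\begin{proof}
Attach even $R$-cells to $R$ to kill its odd homotopy, and repeat this countably many times. The colimit $M$ is even. A class $a\in\pi_nR$ that dies in $M$ dies in a finite subcomplex $J_c$ containing the initial cell. Then $a$ factors through the map $f$ of Theorem \ref{thm:nilpotence}, so $a^N=0$. If $R$ is nonzero, it follows that $1$ has nonzero image in $M$. The action map $R\to\End_\Q(M)$ then has a nonzero even target.
\end{proof}

\begin{remark}
Some hypothesis on $R$ is needed, since $\F_2^{tC_2}$ has a unit of odd degree. We have not been able to decide whether Corollary \ref{cor:even} holds for $K(n)$-local $E_2$ ring spectra with $n\geq1$.
\end{remark}

\begin{thebibliography}{GKRW}
\bibitem[An]{An} V.~Angeltveit, \emph{Topological Hochschild homology and cohomology of $A_\infty$ ring spectra}, Geom. Topol. 12 (2008), 987--1032.
\bibitem[BR]{BR} A.~Baker and B.~Richter, \emph{Galois extensions of Lubin--Tate spectra}, arXiv:0710.5097.
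\bibitem[Ba]{Ba} S.~Basu, \emph{Topological Hochschild homology of $K/p$ as a $K_p^\wedge$ module}, arXiv:1006.4347.
\bibitem[BCS]{BCS} A.~J.~Blumberg, R.~L.~Cohen and C.~Schlichtkrull, \emph{Topological Hochschild homology of Thom spectra and the free loop space}, Geom. Topol. 14 (2010), 1165--1242.
\bibitem[BSY]{BSY} R.~Burklund, T.~M.~Schlank and A.~Yuan, \emph{The chromatic Nullstellensatz}, Ann. of Math., arXiv:2207.09929.
\bibitem[CCRY]{CCRY} S.~Carmeli, B.~Cnossen, M.~Ramzi and L.~Yanovski, \emph{Characters and transfer maps via categorified traces}, arXiv:2210.17364.
\bibitem[CLM]{CLM} F.~R.~Cohen, T.~J.~Lada and J.~P.~May, \emph{The homology of iterated loop spaces}, Lecture Notes in Math. 533, Springer, 1976.
\bibitem[Dy]{Dy} T.~Dyckerhoff, \emph{Compact generators in categories of matrix factorizations}, Duke Math. J. 159 (2011), 223--274.
\bibitem[GKRW]{GKRW} S.~Galatius, A.~Kupers and O.~Randal-Williams, \emph{Cellular $E_k$-algebras}, arXiv:1805.07184.
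\bibitem[HW]{HW} J.~Hahn and D.~Wilson, \emph{Quotients of even rings}, arXiv:1809.04723.
\bibitem[HL]{HL} M.~J.~Hopkins and J.~Lurie, \emph{On Brauer groups of Lubin--Tate spectra I}, preprint, 2017.
\bibitem[HA]{HA} J.~Lurie, \emph{Higher algebra}, 2017.
\bibitem[Ma]{Ma} A.~Mathew, \emph{Residue fields for a class of rational $E_\infty$-rings and applications}, arXiv:1406.4947.
\bibitem[MNN]{MNN} A.~Mathew, N.~Naumann and J.~Noel, \emph{On a nilpotence conjecture of J.~P.~May}, J. Topol. 8 (2015), 917--932.
\bibitem[Ps]{Ps} P.~Pstr\k{a}gowski, \emph{Perfect even modules and the even filtration}, arXiv:2304.04685.
\bibitem[Ri]{Ri} F.~Riedel, \emph{Nilpotence phenomena over $\mathbb{E}_\infty$-rings in positive characteristic}, arXiv:2508.12462.
\bibitem[TW]{TW} V.~Turchin and T.~Willwacher, \emph{Relative (non-)formality of the little cubes operads and the algebraic Cerf lemma}, Amer. J. Math. 140 (2018), 277--316.
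\end{thebibliography}

\end{document}
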